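# VARIATION AND WEAK CLOSURES OF EXPONENTIAL FAMILIES

Claude

*Autonomous unpublished manuscript*

The variation closure of an exponential family with a convex parameter set is determined in arbitrary, possibly infinite, dimension. No regularity is assumed, and the theorem of Csiszár and Matúš is the finite-dimensional case. On $\mathbb R^d$, a sharp geometric bound on the weak closure is proved. For arbitrary parameter sets in $\mathbb R^d$, convex or not, both closures are determined for base measures that are typical in the sense of Baire category.

**1. Introduction.** The limits of an exponential family of probability measures (p.m.'s) are needed whenever a likelihood does not attain its supremum. They were studied by Barndorff-Nielsen [1] and Brown [2] for discrete families, by Chentsov [3], and by Geyer [12] for pointwise convergence of densities. Csiszár and Matúš [6], Theorem 2, found the variation closure of every family on $\mathbb R^d$ whose parameter set $\Xi$ is convex. It is a union of conditioned families, indexed by the $\Xi$-accessible faces of the convex core of the base measure. Their proof is an induction on the dimension. They left the weak closure open, proving that a weak limit outside the full family lives on a proper exposed face of the convex support ([6], Theorem 1).

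This paper deals with the three restrictions in their main theorem: finite dimension, the variation topology and convexity.

For a set $\mathcal S$ of p.m.'s, $\mathrm{cl}_v(\mathcal S)$ and $\mathrm{cl}_w(\mathcal S)$ denote the variation and weak closures. With $D$ the Kullback–Leibler divergence, $\mathrm{cl}_I(\mathcal S)$ and $\mathrm{cl}_{rI}(\mathcal S)$ consist of those $P$ for which $D(Q\|P)$, respectively $D(P\|Q)$, has infimum zero over $Q\in\mathcal S$.

The main result, Theorem 2 in Section 3, removes the first restriction. It determines the variation closure for any convex set of exponents on any probability space. Faces and recession directions are replaced by conditions on pairs of p.m.'s of finite divergence. Proposition 1 shows that on $\mathbb R^d$ these conditions give exactly [6], Theorem 2, which thereby receives a new proof. A companion result, Theorem 1, is the identity $\mathrm{cl}_v=\mathrm{cl}_I\circ\mathrm{cl}_{rI}$ on all log-convex sets.

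The other two restrictions are of a different nature. By Theorem 3, weak convergence to $P$ implies variation convergence whenever the convex support of $P$ satisfies a polyhedrality condition. This bounds the weak closure for every base measure. For convex $\Xi$ with polyhedral barrier cone, such as $\Xi=\mathbb R^d$, the bound is attained for every convex core. Theorem 4 treats arbitrary $\Xi\subseteq\mathbb R^d$. It gives formulas for both closures that are always upper bounds and are exact for typical base measures. The weak closure for an arbitrary individual base measure is not determined here. Theorem 5 shows that no description in the manner of [6] can determine it: with the null sets and the parameter domain fixed, the weak limits on a face can form any closed set of p.m.'s.

The proof of Theorem 2 rests on the generalized reverse projections of [5]. On a finite sample space, its conditions are analogous to the implicit equations and the support criterion of Geiger, Meek and Sturmfels [11] and Rauh, Kahle and Ay [13]. Generalized maximum likelihood estimates, which are particular members of the variation closure, were studied with the help of barrier cones in [8], and in infinite dimension in [7]. I know of no earlier description of the whole closure in infinite dimension. Theorem 4 uses Geyer's pointwise limits of affine functions [9, 12] and a category argument going back to Fort [10].

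## 2. Preliminaries.

2.1. *Exponential families.* Let $\mu$ be a p.m. on a measurable space $X$, and let $\mu^A$ be its restriction to $A$. Write $Rf$ for $\int f\,dR$. For $\mu(A)>0$, let $\Theta_A$ consist of the measurable functions $g:X\to\mathbb R$ with
$$\Lambda_A(g)\triangleq\ln\int_Ae^g\,d\mu<\infty,$$
and let $Q_{A,g}$ have the $\mu$-density $1_Ae^{g-\Lambda_A(g)}$. The index $A$ is dropped when $A=X$. For nonempty $\Xi\subseteq\Theta$, put
$$\mathcal E_\Xi=\{Q_f:f\in\Xi\},\qquad \mathcal E_{A,\Xi}=\{Q_{A,f}:f\in\Xi\}.$$

Let $\mathcal C(A)$ be the set of p.m.'s $R$ with $R(A)=1$ and $D(R\|\mu)<\infty$, and let $\mathcal C=\mathcal C(X)$. The inequality $rg\le r\ln r-r+e^g$ shows that $Rg$ exists in $[-\infty,\infty)$ and
$$D(R\|Q_{A,g})=D(R\|\mu)-Rg+\Lambda_A(g),\qquad R\in\mathcal C(A),\ g\in\Theta_A.\tag{1}$$
The Pinsker inequality and the lower semicontinuity of $D$ in variation distance are used freely.

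2.2. *Reverse projections.* A set $\mathcal S$ of p.m.'s is *log-convex* if, for any two members that are not mutually singular, with densities $q,q'$, it contains the p.m.'s with densities proportional to $q^tq'^{\,1-t}$, $0<t<1$. The log-convex sets of p.m.'s equivalent to $\mu$ are exactly the families $\mathcal E_\Xi$ with convex $\Xi$. Write $D(R\|\mathcal S)=\inf_{Q\in\mathcal S}D(R\|Q)$.

LEMMA 1 ([5]). *If $\mathcal S$ is log-convex and $D(R\|\mathcal S)<\infty$, there is a p.m. $R^*$ with*
$$D(R\|Q)\ge D(R\|\mathcal S)+D(R^*\|Q),\qquad Q\in\mathcal S.\tag{2}$$

PROOF. If $Q,Q'\in\mathcal S$ and $D(R\|Q)$, $D(R\|Q')$ are finite, log-convexity gives
$$tD(R\|Q)+(1-t)D(R\|Q')\ge D(R\|\mathcal S)-\ln\int q^tq'^{\,1-t}.$$
With $t=1/2$, this shows that a minimizing sequence is Cauchy in Hellinger distance. Let $R^*$ be its limit. Let $Q'$ run through that sequence, subtract $D(R\|\mathcal S)$, divide by $t$ and let $t\downarrow0$. □

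The p.m. $R^*$ is called the *projection* of $R$ to $\mathcal S$. By (2), $D(R^*\|Q_n)\to0$ along every minimizing sequence, so $R^*\in\mathrm{cl}_{rI}(\mathcal S)$.

2.3. *Accessible sets.* Let $\Xi\subseteq\Theta$ be convex and contain $0$. The latter is only a normalization: replace $\mu$ by some $Q_f\in\mathcal E_\Xi$ and $\Xi$ by $\Xi-f$. The support function of $\Xi$ is
$$\sigma(R,R')\triangleq\sup\{Rf-R'f:f\in\Xi,\ Rf>-\infty\},\qquad R,R'\in\mathcal C.$$

A property holds for *nearly all $R$ on $A$* if for each $\varepsilon>0$ there is $B\subseteq A$ with $\mu(A\setminus B)<\varepsilon$ such that all $R\in\mathcal C(B)$ have it. When $X$ is countable and all points have positive mass, this simply means that all finitely supported $R$ on $A$ have it.

A set $A$ of positive measure is *$\Xi$-accessible* if, for nearly all $R$ on $A$,
$$R'\in\mathcal C\ \text{ and }\ \sigma(R,R')<\infty\quad\text{imply}\quad R'(A)=1.\tag{3}$$
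Let $\Xi_A$ consist of those $g\in\Theta_A$ such that, for nearly all $R$ on $A$, the integral $Rg$ is finite and
$$Rg-R'g\le\sigma(R,R'),\qquad R'\in\mathcal C(A).\tag{4}$$
Neither condition involves sequences in $\Xi$ or the values of $\Lambda$.

2.4. *Convex cores.* On $X=\mathbb R^d$, a vector $\theta$ is identified with the function $\langle\theta,\cdot\rangle$, and $\mathrm{dom}(\Lambda)$ is the set of vectors in $\Theta$. For convex $F$, $\pi_F$ is the orthogonal projection onto the linear space $\mathrm{lin}(F)$ parallel to $\mathrm{aff}(F)$. Faces are nonempty. The *barrier cone* of $\Xi\subseteq\mathbb R^d$ is
$$\mathrm{bar}(\Xi)=\Big\{v:\sup_{\theta\in\Xi}\langle\theta,v\rangle<\infty\Big\}.$$
For convex $\Xi$, its polar is the recession cone $\mathrm{rec}(\mathrm{cl}(\Xi))=\mathrm{rec}(\mathrm{ri}(\Xi))$; see [14], Corollaries 8.3.1 and 14.2.1.

The *convex core* $\mathrm{cc}(\mu)$ is the intersection of all convex Borel sets of full measure. The *convex support* $\mathrm{cs}(\mu)$ is the closed convex hull of the support. Throughout,
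$$C=\mathrm{cc}(\mu),\qquad K=\mathrm{cs}(\mu),\qquad S=\mathrm{supp}(\mu).$$
The following facts from [4] are needed.

- (C1) $K=\mathrm{cl}(C)$, and $C$ has at most countably many faces.
- (C2) $C$ is the set of means of the p.m.'s dominated by $\mu$.
- (C3) For a face $F$ of $C$, $\mathrm{cc}(\mu^{\mathrm{cl}(F)})=F$. A p.m. dominated by $\mu$ with mean in $F$ is concentrated on $\mathrm{cl}(F)$.

The last assertion also follows by applying [6], Lemma 1, along a chain of exposed faces.

LEMMA 2. *If $R\ll\mu$ and $\varphi:\mathbb R^d\to\mathbb R^k$ is $R$-integrable, then $R\varphi=\tilde R\varphi$ for a p.m. $\tilde R\ll R$ with bounded support and bounded $\mu$-density.*

PROOF. The values $\tilde R\varphi$ of all such p.m.'s form a convex set $M$. If $R\varphi\notin M$, some affine $u$ is nonpositive on $M$, nonnegative at $R\varphi$, and not identically zero on $M\cup\{R\varphi\}$. Conditioning $R$ on bounded sets where its density is bounded shows that $u\circ\varphi\le0$ $R$-a.e. Hence $u\circ\varphi=0$ $R$-a.e., and $u$ vanishes on $M\cup\{R\varphi\}$, a contradiction. □

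In particular, each $y\in C$ is the mean of some $R_y\in\mathcal C$.

2.5. *Rigid sets.* For nonempty $\Xi\subseteq\mathbb R^d$ and a nonempty convex set $G\subseteq K$, put
$$M_G=C-G+\mathrm{bar}(\Xi).$$
Call $G$ *$\Xi$-rigid* if $0\in M_G$ and finitely many vectors of $M_G$ generate a convex cone containing $C-G$.

For $\Xi=\mathbb R^d$, this says that $G$ meets $C$ and the cone generated by $C-G$ is polyhedral. Such a $G$ is rigid for every $\Xi$. Let $\mathcal N_\Xi$ be the set of p.m.'s $P$ on $K$ for which $\mathrm{cs}(P)$ is not $\Xi$-rigid. It depends only on $C$ and $\Xi$.

2.6. *Limit pairs.* Let $h:\mathbb R^d\to[-\infty,\infty)$ be Borel and let $Z\subseteq\mathbb R^d$ be closed, possibly empty. Then $(h,Z)$ is a *limit pair* of $\Xi$ if there are affine functions $\ell_n=\langle\theta_n,\cdot\rangle+c_n$, with $\theta_n\in\Xi$ and arbitrary $c_n\in\mathbb R$, such that
$$\ell_n\to h\quad\mu\text{-a.e.},\qquad \sup_{U\cap S}\ell_n\to\infty\quad\text{for each open }U\text{ meeting }Z.\tag{5}$$
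This notion depends on $\mu$ only through its null sets. The next lemma is due to Geyer [9, 12].

LEMMA 3. *Every sequence of affine functions on $\mathbb R^d$ has a subsequence converging everywhere in $[-\infty,\infty]$.*

PROOF. This is clear if a subsequence has bounded coefficients. Otherwise, divide each function by the norm of its coefficient vector and pass to a subsequence with a nonzero affine limit $u$. The original functions tend to $\pm\infty$ off $\{u=0\}$. This set is empty or a hyperplane, and induction on $d$ applies. □

2.7. *Typical measures.* Let $\mathcal M(\mu)$ consist of the measures $\nu=w\mu$ on $\mathbb R^d$ with $w>0$ and
$$\hat w\triangleq w+(w-1)^+e^{\|x\|^2}\in L^1(\mu).$$
Metrize it by the $L^1(\mu)$-distance of the functions $\hat w$. This space contains $\mu$. If $S$ is bounded, it is the space of all finite measures equivalent to $\mu$, with the variation topology.

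The map $\nu\mapsto\hat w$ is a bijection onto the a.e. positive elements of $L^1(\mu)$. These form a $G_\delta$ set, since $u\mapsto\mu\{u\le0\}$ is upper semicontinuous. Thus $\mathcal M(\mu)$ is a Baire space. A property is *typical* if it holds on a dense $G_\delta$ subset.

Write $Q^\nu_\theta$ and $\mathcal E^\nu_\Xi$ when $\nu$ replaces $\mu$. For $\theta\in\mathrm{dom}(\Lambda)$, the p.m. $Q_\theta^\nu$ is defined for all $\nu\in\mathcal M(\mu)$ and is variation continuous in $\nu$. To see this, split $w=\min(w,1)+(w-1)^+$. Dominated convergence handles the first term, and the weight $e^{\|x\|^2}$ handles the second.

**3. Main results.** The first theorem is implicit in [6], Corollary 2 and Lemma 7, for finite-dimensional families. Here not even a common dominating measure is required.

THEOREM 1. *For every log-convex set $\mathcal S$ of p.m.'s,*
$$\mathrm{cl}_v(\mathcal S)=\mathrm{cl}_I(\mathrm{cl}_{rI}(\mathcal S)).$$

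PROOF. The Pinsker inequality gives $\supseteq$. Let $Q_n\in\mathcal S$ converge to $P$ in variation, with densities $q_n$ and $p$. Along a subsequence, $q_n/p\to1$ $P$-a.e. By Egorov's theorem, the convergence is uniform on sets $B$ with $P(B)$ arbitrarily close to 1.

For $R=P(\cdot|B)$, it follows that $D(R\|Q_n)\to-\ln P(B)$. Hence $R$ has a projection $R^*\in\mathrm{cl}_{rI}(\mathcal S)$, and (2) yields
$$D(R^*\|P)\le\liminf_n D(R^*\|Q_n)\le-\ln P(B).\qquad\square$$

The two closures cannot be interchanged: the family of [6], Example 3, is $I$-closed, and its $rI$-closure is smaller than its variation closure.

The next two lemmas are proved in Section 4. In both, $\Xi\subseteq\Theta$ is convex and contains $0$.

LEMMA 4. *Each $R\in\mathcal C(A)$ has a projection $R^*$ to $\mathcal E_{A,\Xi}$. It belongs to $\mathcal C(A)\cap\mathrm{cl}_v(\mathcal E_{A,\Xi})$, dominates $R$, and satisfies*
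$$\sigma(R,R^*)\le D(R\|\mu)-D(R^*\|\mu)-D(R\|\mathcal E_{A,\Xi}).\tag{6}$$

LEMMA 5. *If $\mathrm{cl}_v(\mathcal E_\Xi)$ contains a p.m. equivalent to $\mu^A$, it contains $\mathcal E_{A,\Xi}$.*

THEOREM 2. *On any probability space, for any convex $\Xi\subseteq\Theta$ normalized to contain $0$,*
$$\mathrm{cl}_v(\mathcal E_\Xi)=\bigcup\{Q_{A,g}:g\in\Xi_A\},$$
*the union being taken over the $\Xi$-accessible sets $A$.*

PROOF. Let $Q_{f_n}\to P$ in variation, $f_n\in\Xi$. Then $P\ll\mu$, so $P=Q_{A,g}$ for some $A$ and $g$ with $\Lambda_A(g)=0$. Along a subsequence, $f_n-\Lambda(f_n)\to g$ a.e. on $A$. Given $\varepsilon>0$, choose $B\subseteq A$ with $\mu(A\setminus B)<\varepsilon$ on which $g$ is bounded and the convergence is uniform. For $R\in\mathcal C(B)$ and $R'\in\mathcal C$, identity (1) gives
$$\begin{aligned}\sigma(R,R')&\ge\liminf_n\,[Rf_n-\Lambda(f_n)+D(R'\|Q_{f_n})-D(R'\|\mu)]\\&\ge Rg+D(R'\|P)-D(R'\|\mu).\end{aligned}$$
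If $\sigma(R,R')$ is finite, then $R'\ll P$, which proves (3). If $R'\in\mathcal C(A)$, the last expression equals $Rg-R'g$, which proves (4). This establishes $\subseteq$.

Conversely, let $A$ be accessible. Take $B\subseteq A$ of positive measure such that (3) holds on $\mathcal C(B)$, and project $R=\mu(\cdot|B)$ to $\mathcal E_\Xi$. By Lemma 4 for the whole space, $R^*\in\mathrm{cl}_v(\mathcal E_\Xi)$, $R\ll R^*$ and $\sigma(R,R^*)<\infty$. Then (3) gives $R^*(A)=1$. Thus $R^*$ is equivalent to $\mu^{A'}$ for a set with $B\subseteq A'\subseteq A$. By Lemma 5, $Q_f(\cdot|A')\in\mathrm{cl}_v(\mathcal E_\Xi)$ for all $f\in\Xi$. Letting $\mu(A\setminus B)\to0$ gives
$$\mathcal E_{A,\Xi}\subseteq\mathrm{cl}_v(\mathcal E_\Xi).\tag{7}$$

Now let $P=Q_{A,g}$ with $g\in\Xi_A$. Take $B\subseteq A$ of positive measure such that $g$ is bounded on $B$ and (4) holds on $\mathcal C(B)$. Project $R=P(\cdot|B)\in\mathcal C(B)$ to $\mathcal E_{A,\Xi}$. By (6), (4) and (1),
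$$\begin{aligned}D(R\|\mathcal E_{A,\Xi})&\le D(R\|\mu)-D(R^*\|\mu)-Rg+R^*g\\&=D(R\|P)-D(R^*\|P)\le-\ln P(B).\end{aligned}$$
As $\mu(A\setminus B)\to0$, the right side tends to zero and $R\to P$ in variation. Hence $P\in\mathrm{cl}_v(\mathcal E_{A,\Xi})$, and (7) completes the proof. □

In [6], a face $F$ of $C$ is called $\Xi$-accessible if there is a chain $C=F_0\supset\dots\supset F_m=F$ in which $F_i$ is exposed in $F_{i-1}$ by a unit vector $\tau_i\in\mathrm{rec}(\pi_{F_{i-1}}(\mathrm{ri}(\Xi)))$. The following proposition, proved in Section 5, turns Theorem 2 into [6], Theorem 2.

PROPOSITION 1. *Let $X=\mathbb R^d$ and let $\Xi\subseteq\mathrm{dom}(\Lambda)$ be convex and contain $0$.*

(i) *Up to null sets, the $\Xi$-accessible sets are the closures of the faces $F$ of $C$ with*
$$C\cap(\mathrm{aff}(F)-\mathrm{bar}(\Xi))=F.\tag{8}$$

(ii) *For such $F$, a function $g\in\Theta_{\mathrm{cl}(F)}$ belongs to $\Xi_{\mathrm{cl}(F)}$ if and only if $g=\langle\theta,\cdot\rangle+c$ a.e. on $\mathrm{cl}(F)$, with $\theta\in\mathrm{cl}(\pi_F(\Xi))$.*

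(iii) *A face satisfies* (8) *if and only if it is $\Xi$-accessible in the sense of* [6].

EXAMPLE 1. Let $\mu$ and $\rho$ be p.m.'s with supports $X=\{0,1,\dots\}$ and $X\setminus\{0\}$. Let $\Xi$ be the linear space of bounded $f$ with $f(0)=\rho f$. Then $\sigma(R,R')$ is zero if $R-R'=t(\delta_0-\rho)$ for some $t$, and infinite otherwise. For finitely supported $R$, necessarily $t\ge0$. Moreover, $t>0$ requires $R(\{0\})>0$ and $D(\rho\|\mu)<\infty$.

If $D(\rho\|\mu)=\infty$, Theorem 2 shows that $\mathrm{cl}_v(\mathcal E_\Xi)$ contains all p.m.'s. If $D(\rho\|\mu)<\infty$, the accessible sets are $X$ and the nonempty sets not containing $0$. The closure then consists of the p.m.'s whose $\mu$-densities satisfy
$$\ln p(0)\le\rho(\ln p).$$
Thus, in infinite dimension, accessibility depends on more than null sets, and a linear constraint can turn into an inequality.

The remaining results concern $X=\mathbb R^d$ and are proved in Section 6.

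THEOREM 3. *Let $\Xi\subseteq\mathrm{dom}(\Lambda)$ be nonempty.*

(i) *If a sequence in $\mathcal E_\Xi$ converges weakly to $P$ and $\mathrm{cs}(P)$ is $\Xi$-rigid, it converges in variation. Consequently,*
$$\mathrm{cl}_w(\mathcal E_\Xi)\subseteq\mathrm{cl}_v(\mathcal E_\Xi)\cup\mathcal N_\Xi.$$

(ii) *If $\Xi$ is convex, $\mathrm{bar}(\Xi)$ is polyhedral and $S=K$, then for typical $\nu\in\mathcal M(\mu)$,*
$$\mathrm{cl}_w(\mathcal E^\nu_\Xi)=\mathrm{cl}_v(\mathcal E^\nu_\Xi)\cup\mathcal N_\Xi.$$

The hypothesis $S=K$ does not restrict $C$. Indeed, add to $\mu$ the Lebesgue measure of $\mathrm{aff}(C)$ restricted to $\mathrm{ri}(C)$, multiply by $e^{-\|x\|^2}$ and normalize. The result has core $C$, support $K$ and parameter domain $\mathbb R^d$.

COROLLARY 1. *If $C$ is a polyhedron, every weakly convergent sequence in the full family converges in variation.*

PROOF. For convex $G\subseteq C$ and $a\in\mathrm{ri}(G)$, the sets $C-G$ and $C-a$ generate the same polyhedral cone. □

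For $\nu\in\mathcal M(\mu)$, let $\mathcal W_\Xi(\nu)$ be the set of all p.m.'s of the form
$$e^h\nu+\rho,$$
where $(h,Z)$ is a limit pair of $\Xi$ and $\rho$ is any measure concentrated on $Z$. Let $\mathcal V_\Xi(\nu)$ consist of those with $\rho=0$.

THEOREM 4. *For every $\mu$, every nonempty $\Xi\subseteq\mathrm{dom}(\Lambda)$ and every $\nu\in\mathcal M(\mu)$,*
$$\mathrm{cl}_v(\mathcal E^\nu_\Xi)\subseteq\mathcal V_\Xi(\nu),\qquad\mathrm{cl}_w(\mathcal E^\nu_\Xi)\subseteq\mathcal W_\Xi(\nu).$$
*For typical $\nu$, both inclusions are equalities.*

EXAMPLE 2. Let $\mu$ be proportional to the sum of $\delta_0$ and Lebesgue measure on $L=\{(x,y):-1\le y\le-x^2\}$. Let $\Xi=\{(2n^2,n^3):n\ge1\}$. The functions $2n^2x+n^3y$ tend to $-\infty$ on $L\setminus\{0\}$, so $\delta_0\in\mathrm{cl}_v(\mathcal E_\Xi^\nu)$ for typical $\nu$. However,
$$\int_Le^{2n^2x+n^3y}\,dx\,dy\sim\sqrt\pi\,n^{-9/2}e^n\to\infty,$$
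so $\delta_0\notin\mathrm{cl}_v(\mathcal E_\Xi)$. Without convexity, the null sets do not decide which faces are reached.

EXAMPLE 3. Let $K=L\times[0,1]$ and $F=\{(0,0)\}\times[0,1]$. Let $\mu$ be proportional to Lebesgue measure on $K$ plus unit masses at the ends of $F$. Then $C=\mathrm{int}(K)\cup F$. For convex $G\subseteq F$, the vector $(1,0,0)$ lies in the closure of the cone generated by $C-G$, but not in that cone. Hence, for $\Xi=\mathbb R^3$ and typical $\nu$, every p.m. on $F$ is a weak limit. Only those on the two endpoints are variation limits.

Now take $0<\kappa<1$ and the convex cone
$$\Xi=\{(s,t,u):t,u\ge0,\ s^2\le4\kappa tu\}.$$
Each $v\in M_G$ has $v_2<0$ or $v_1=v_2=0$, so again no $G\subseteq F$ is rigid. On $K$, a log-density satisfies
$$sx+ty+uz+c\le u(z+\kappa-1)+(u+c),$$
and the atom at $(0,0,1)$ bounds $u+c$ above. Thus every weak limit is dominated by $\mu$ on $\{z<1-\kappa\}$.

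On the other hand, the functions
$$2\sqrt\kappa\,n^{3/2}x+n^2y+n(z-1)-\sqrt n$$
tend to $-\infty$ a.e. At $(\sqrt{\kappa/n},-\kappa/n,z)$ they equal $n(z+\kappa-1)-\sqrt n$. By Theorem 4, all p.m.'s on $F\cap\{z\ge1-\kappa\}$ are typically weak limits. The answer depends on the numerical value of $\kappa$, so the hypothesis on $\mathrm{bar}(\Xi)$ in Theorem 3(ii) cannot be dropped.

The last theorem shows how much freedom an individual base measure has.

THEOREM 5. *Let $d\ge2$ and let $\mathcal T$ be any weakly closed set of p.m.'s on $\{x_d=0\}$. There is a p.m. equivalent to Lebesgue measure on $\{x_d<0\}$, with parameter domain $\{0\}^{d-1}\times[0,\infty)$, whose full family $\mathcal E$ satisfies*
$$\mathrm{cl}_v(\mathcal E)=\mathcal E,\qquad\mathrm{cl}_w(\mathcal E)=\mathcal E\cup\mathcal T.$$

## 4. Proofs of Lemmas 4 and 5.

PROOF OF LEMMA 4. The set $\mathcal E_{A,\Xi}$ is log-convex and contains $\mu(\cdot|A)$, so Lemma 1 applies. Taking $Q=\mu(\cdot|A)$ in (2) shows that $R^*\in\mathcal C(A)$. A minimizing sequence converges to $R^*$ in variation. Hence $D(R\|R^*)\le D(R\|\mathcal E_{A,\Xi})<\infty$, and $R\ll R^*$.

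For $f\in\Xi$ with $Rf>-\infty$, substituting (1) into (2) gives
$$D(R\|\mu)-Rf\ge D(R\|\mathcal E_{A,\Xi})+D(R^*\|\mu)-R^*f.$$
Taking the supremum over such $f$ yields (6). □

PROOF OF LEMMA 5. Let densities $q_n$ of members of $\mathcal E_\Xi$ converge in $L^1(\mu)$ to $p$, with $\{p>0\}=A$. Let $q$ be the density of $Q_f$, $f\in\Xi$. For $0<t<1$, Hölder's inequality gives
$$\int|q_n^t-p^t|\,q^{1-t}d\mu\le\int|q_n-p|^tq^{1-t}d\mu\le\|q_n-p\|_1^t.$$
By convexity of $\Xi$, the p.m. with density proportional to $p^tq^{1-t}$ is therefore in $\mathrm{cl}_v(\mathcal E_\Xi)$. As $t\downarrow0$, these functions converge to $1_Aq$ and are dominated by $p+q$. □

**5. Accessible sets in $\mathbb R^d$.** Call a bounded set $B\subseteq A$ *spanning* if the supports of $\mu^B$ and $\mu^A$ have the same affine hull. Every bounded $B\subseteq A$ with $\mu(A\setminus B)$ small enough is spanning. Indeed, $\mu^B$ then charges prescribed small balls around an affine basis chosen in $\mathrm{supp}(\mu^A)$.

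PROOF OF PROPOSITION 1. (i) Let $A$ be accessible. The relatively open convex set $\mathrm{ri}(\mathrm{cc}(\mu^A))\subseteq C$ lies in $\mathrm{ri}(F)$ for a face $F$ of $C$, by [14], Theorem 18.2. By (C1), $\mu(A\setminus\mathrm{cl}(F))=0$. Take a spanning $B$ such that (3) holds for $R=\mu(\cdot|B)$. The mean $a$ of $R$ lies in $\mathrm{ri}(\mathrm{cs}(\mu^B))\subseteq\mathrm{ri}(F)$.

Suppose $R'\in\mathcal C$ has a mean $x$, and $a'-x\in\mathrm{bar}(\Xi)$ for some $a'\in\mathrm{aff}(F)$. Write $a=(1-t)y+ta'$ with $y\in F$ and $0<t<1$. Then
$$\sigma(R,(1-t)R_y+tR')=t\sup_{\theta\in\Xi}\langle\theta,a'-x\rangle<\infty,$$
so $R'(A)=1$. Applied to $R'$ proportional to $e^{-\|\cdot\|}\mu^{\mathrm{cl}(F)}$, whose mean is in $F$, this gives $\mu(\mathrm{cl}(F)\setminus A)=0$. Applied to $R_x$, with $x$ in the left side of (8), it gives $x\in F$ by (C2) and (C3). Thus (8) holds.

Conversely, assume (8) and put $A=\mathrm{cl}(F)$. For bounded $B\subseteq A$, each $R\in\mathcal C(B)$ has a mean $a\in F$. If $\sigma(R,R')<\infty$, then $R'$ integrates every element of $\Xi$, hence of its linear span $V$. Lemma 2 provides $\tilde R\ll\mu$ with a mean $x\in C$ such that
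$$\tilde R(A)=R'(A),\qquad\langle\theta,x\rangle=R'\theta\quad\text{for }\theta\in V.\tag{9}$$
Then $a-x\in\mathrm{bar}(\Xi)$, so $x\in F$. By (C3), $R'(A)=\tilde R(A)=1$.

(ii) Let $\theta\in\mathrm{cl}(\pi_F(\Xi))$. Then $\theta=\pi_F(\theta')$ for some $\theta'\in V$, and $\theta-\theta'$ is constant on $A$. For $R,R'$ as in the preceding paragraph, (9) gives
$$R\theta-R'\theta=\langle\theta',a-x\rangle=\langle\theta,a-x\rangle\le\sigma(R,R').$$
This proves sufficiency.

For necessity, let $g\in\Xi_A$. Take a spanning $B$ such that $g$ is bounded on $B$ and (4) holds on $\mathcal C(B)$. Let $u$ be $g$ minus its orthogonal projection in $L^2(\mu^B)$ onto the affine functions. For small $t>0$, the p.m.'s $(1\pm tu)\mu(\cdot|B)$ have the same mean. Hence (4) gives $\int_Bu^2d\mu=\int_Bug\,d\mu\le0$.

Thus $g=\langle\theta,\cdot\rangle+c$ a.e. on $B$, with $\theta\in\mathrm{lin}(F)$. Any two sufficiently large sets $B$ have a spanning intersection, so one such representation holds a.e. on $A$. The means of the members of $\mathcal C(B)$ fill $\mathrm{cc}(\mu^B)$, and their differences cover a neighborhood of zero in $\mathrm{lin}(F)$. Therefore (4) yields $\langle\theta,v\rangle\le\sup_{\vartheta\in\Xi}\langle\vartheta,v\rangle$ for all $v\in\mathrm{lin}(F)$. This means that $\theta\in\mathrm{cl}(\pi_F(\Xi))$.

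(iii) The recession condition on $\tau_i\in\mathrm{lin}(F_{i-1})$ says that $\tau_i$ is nonpositive on $\mathrm{bar}(\Xi)\cap\mathrm{lin}(F_{i-1})$. Suppose a chain exists, and let $x\in C$, $a\in\mathrm{aff}(F)$ and $a-x\in\mathrm{bar}(\Xi)$. If $x\in F_{i-1}$, then $\langle\tau_i,a-x\rangle\le0$, so $x\in F_i$. Hence $x\in F$.

Conversely, assume (8), fix $a\in\mathrm{ri}(F)$, and suppose a face $F_{i-1}\supsetneq F$ has been constructed. By (8), $a-\mathrm{ri}(F_{i-1})$ misses $\mathrm{bar}(\Xi)$. Separation within $\mathrm{lin}(F_{i-1})$ gives a unit vector $\tau_i$ that is nonpositive on $\mathrm{bar}(\Xi)\cap\mathrm{lin}(F_{i-1})$ and nonnegative on $a-F_{i-1}$. It exposes a proper face $F_i$ of $F_{i-1}$ containing $a$, hence $F$. The dimension drops at each step, so the chain ends at $F$. □

**6. Weak limits and typical measures.** Theorem 4 is proved first, since Theorem 3 depends on it.

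LEMMA 6. *If $Q^\nu_{\theta_n}=e^{\ell_n}\nu$, $\theta_n\in\Xi$, converges weakly to $P$, then a subsequence of the affine functions $\ell_n$ satisfies* (5) *for a pair $(h,Z)$ such that $P=e^h\nu+\rho$, with $\rho$ a measure concentrated on $Z$.*

PROOF. By Lemma 3, assume $\ell_n\to h$ everywhere. Fatou's lemma, applied with nonnegative bounded continuous test functions, gives $e^h\nu\le P$. In particular $h<\infty$ a.e., and $h$ may be redefined on the exceptional set. Put $\rho=P-e^h\nu$.

Pass to a further subsequence along which $\sup_{U\cap S}\ell_n$ converges in $[-\infty,\infty]$ for each $U$ in a countable base of $\mathbb R^d$. Let $Z$ be the complement of the union of those $U$ for which the limit is not $+\infty$. Then (5) holds. For each such $U$, dominated convergence gives $\int\varphi\,d\rho=0$ for all continuous $\varphi$ with compact support in $U$. Thus $\rho$ is concentrated on $Z$. □

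PROOF OF THEOREM 4. Lemma 6 gives the second inclusion. The first holds because densities converging in $L^1$ have an a.e. convergent subsequence.

Fix a countable base of the weak topology on p.m.'s, and one of the variation topology on the p.m.'s dominated by $\mu$. For $O$ in either base, the set
$$\mathcal G_O=\{\nu\in\mathcal M(\mu):\mathcal E_\Xi^\nu\cap O\ne\varnothing\}$$
is open by Section 2.7. Its boundary is closed and nowhere dense, so a typical $\nu$ lies on none of these boundaries. Such a $\nu$ has the following property, in either topology:
$$\nu_n\to\nu,\quad\theta_n\in\Xi,\quad Q^{\nu_n}_{\theta_n}\to P\qquad\text{imply}\qquad P\in\mathrm{cl}(\mathcal E_\Xi^\nu).\tag{10}$$
Indeed, for each basic $O$ containing $P$, the measure $\nu$ lies in the closure of $\mathcal G_O$, hence in $\mathcal G_O$.

Fix such a $\nu=w\mu$. Let $P=e^h\nu+\rho\in\mathcal W_\Xi(\nu)$, with $\ell_n$ as in (5). Finitely supported measures on $Z$ of the same total mass approximate $\rho$ weakly. It therefore suffices to treat finite sums $\rho=\sum_ir_i\delta_{z_i}$ with $z_i\in Z$.

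By (5), if $k_n\to\infty$ slowly enough, the open sets
$$U_{n,i}=\{x:\|x-z_i\|<1/k_n,\ \ell_n(x)>k_n\}$$
meet $S$ for all large $n$, and so have positive measure. Define
$$\nu_n=\min\{1,(1+e^h)e^{-\ell_n}\}\,\nu+\sum_ir_ie^{-\ell_n}\mu(\cdot|U_{n,i}).$$
The density of the first term is positive, at most $w$, and converges a.e. to $w$. The second term lives in a fixed ball and has mass at most $e^{-k_n}$. Hence $\nu_n\to\nu$ in $\mathcal M(\mu)$. Moreover,
$$e^{\ell_n}\nu_n=\min\{e^{\ell_n},1+e^h\}\,\nu+\sum_ir_i\mu(\cdot|U_{n,i}).$$
The first term tends to $e^h\nu$ in variation, by dominated convergence, and the second tends weakly to $\rho$. After normalization, $Q^{\nu_n}_{\theta_n}\to P$ weakly, and in variation if $\rho=0$. Now (10) gives both equalities. □

PROOF OF THEOREM 3. (i) Let $Q_{\theta_n}=e^{\ell_n}\mu\to P$ weakly, and let $G=\mathrm{cs}(P)\subseteq K$ be rigid. By (1), $\ell_n(y)\le D(R_y\|\mu)$ for each $y\in C$. Choose
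$$v_j=y_j-z_j+b_j,\qquad y_j\in C,\ z_j\in G,\ b_j\in\mathrm{bar}(\Xi),\quad0\le j\le m,$$
with $v_0=0$, that generate a cone $T\supseteq C-G$. Since $T$ is closed, it contains $K-G$. Put
$$N_n=1+\max_j(-\ell_n(z_j))^+.$$
The numbers $\langle\theta_n,v_j\rangle=\ell_n(y_j)-\ell_n(z_j)+\langle\theta_n,b_j\rangle$ are at most a constant times $N_n$. By Carathéodory's theorem, each $v\in T$ is a nonnegative combination of linearly independent $v_j$'s. Its coefficients are then at most a constant times $\|v\|$. Thus, for some $c>0$,
$$\ell_n(x)-\ell_n(z)\le c\|x-z\|N_n,\qquad x\in K,\ z\in G.\tag{11}$$

For each $z\in G$ and $\delta>0$ there are $x_n\in K$ with $\|x_n-z\|<\delta$ and $\liminf\ell_n(x_n)>-\infty$. For $z\in\mathrm{supp}(P)$, this holds because the open $\delta$-ball $U$ around $z$ satisfies
$$0<P(U)\le\liminf Q_{\theta_n}(U)\le\liminf\sup_{U\cap K}e^{\ell_n}.$$
The property passes to convex combinations and then to their limits.

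Use it with $z=z_j$ and $\delta=1/(2c)$. Then (11) gives $N_n\le N_n/2+O(1)$, so $N_n$ is bounded. Also, $\ell_n(z_0)=\ell_n(y_0)+\langle\theta_n,b_0\rangle$ is bounded above. By (11) with $z=z_0$, the functions $\ell_n$ are uniformly bounded above on bounded subsets of $K$.

Lemma 6, applied to any subsequence, therefore has $Z=\varnothing$ and $P=e^h\mu$. By Scheffé's theorem, every subsequence has a further subsequence converging to $P$ in variation. This proves (i).

(ii) Part (i) applies to each $\nu\in\mathcal M(\mu)$ after normalization. By Theorem 4, it remains to show that $(-\infty,G)$ is a limit pair whenever the closed convex set $G\subseteq K$ is not rigid.

By (C1), some countable subset of $C$ contains a dense subset of each face. Hence there are increasing finite sets $D_n\subseteq C$ whose convex hulls exhaust $C$. Choose also increasing finite sets $G_n\subseteq G$ with dense union and $\mathrm{aff}(G_n)=\mathrm{aff}(G)$. The set
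$$\Pi_n=\mathrm{conv}(D_n)-\mathrm{conv}(G_n)+\mathrm{bar}(\Xi)\subseteq M_G$$
is a polyhedron.

If $0\notin\Pi_n$, choose $\tau_n$ strictly negative on $\Pi_n$. If $0\in\Pi_n$, the cone generated by $\Pi_n$ is generated by finitely many of its vectors ([14], Corollary 19.7.1). Since $G$ is not rigid, this cone misses some $y-z$ with $y\in C$, $z\in G$. In that case choose $\tau_n$ nonpositive on $\Pi_n$ with $\langle\tau_n,y-z\rangle>0$.

In both cases $\tau_n$ is in the polar of $\mathrm{bar}(\Xi)$, and
$$u_n=\langle\tau_n,\cdot\rangle-\max_{D_n}\langle\tau_n,\cdot\rangle$$
is nonpositive on $D_n$ and nonnegative on $G_n$. It is also positive somewhere on $K$. In the first case it is positive on $G_n$. In the second, $u_n\le0$ on $K$ would force $u_n=0$ on $G_n$, hence on $G$, contradicting $u_n(y)>u_n(z)$.

Moving along segments toward a point of $K$ where $u_n>0$, one finds within distance $1/n$ of each point of $G_n$ a point of $K=S$ where $u_n>0$. Fix $\theta_0\in\mathrm{ri}(\Xi)$ and take $t_n>0$ so large that
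$$\ell_n=\langle\theta_0,\cdot\rangle-n+t_nu_n$$
exceeds $n$ at these finitely many points. The slope $\theta_0+t_n\tau_n$ is in $\Xi$, the second condition of (5) holds with $Z=G$, and $\ell_n\to-\infty$ on $C$.

By Lemma 3, assume $\ell_n\to h$ everywhere. The set $E=\{h>-\infty\}$ is convex, Borel and disjoint from $C$. If $\mu(E)>0$, then $\mathrm{cc}(\mu^E)$ would be a nonempty subset of $E\cap C$. Hence $h=-\infty$ a.e. □

PROOF OF THEOREM 5. Identify $\{x_d=0\}$ with $\mathbb R^{d-1}$, and let $\Gamma_r$ be the product of $d-1$ centered Cauchy laws of scale $r$. If $\mathcal T\ne\varnothing$, take a sequence $P_n$ in $\mathcal T$ whose weak subsequential limits are exactly $\mathcal T$. Put
$$\gamma(2n)=P_n*\Gamma_{1/(n+1)},\qquad\gamma(2n+1)=\Gamma_{n+1},\qquad n\ge0.$$
If $\mathcal T=\varnothing$, put $\gamma(2n)=\Gamma_{n+1}$ instead. Extend $\gamma$ to $[0,\infty)$ by linear interpolation. It is Lipschitz in variation. Each $\gamma(s)$ has a positive density, and its Laplace transform is infinite off the origin.

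The measures $\Gamma_n$ tend to zero on compact sets. Along any tight sequence $\gamma(s_k)$ with $s_k\to\infty$, their weight must therefore tend to zero. So the weak subsequential limits of $\gamma(s)$ as $s\to\infty$ are exactly $\mathcal T$.

Let $Y$ have density $(1+y)^{-2}$ on $(0,\infty)$. Given $Y$, let $U$ have law $\gamma(s(Y))$, where $s(y)=\ln\ln(e+1/y)$. The law of $(U,-Y)$ has the required null sets and parameter domain.

Under $Q_{(0,t)}$, the conditional law of $U$ is unchanged, and $tY$ converges in distribution to a standard exponential variable as $t\to\infty$. Hence $Y\to0$ and $s(Y)-s(1/t)\to0$ in probability. The law of $U$ thus differs from $\gamma(s(1/t))$ by $o(1)$ in variation. Since $s(1/t)$ increases continuously to infinity, the weak subsequential limits of $Q_{(0,t)}$ as $t\to\infty$ are exactly $\mathcal T$.

These limits are singular to the base measure, so none is a variation limit. Finally, $t\mapsto Q_{(0,t)}$ is variation continuous on $[0,\infty)$, so bounded parameter sequences add nothing to $\mathcal E$. □
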